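\documentclass[onecolumn,amsmath,amssymb,prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{hyperref}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Existence of Kerr-Newman counterparts in an infinite class of modified gravities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kerr-Newman black hole has a counterpart in Eddington-inspired Born-Infeld (EiBI) gravity coupled to a Maxwell field and, more generally, in every analytic Ricci-based gravity coupled to an analytic electrodynamics with a Maxwell limit. This class includes Einstein-Born-Infeld theory. The Newman-Janis metric previously proposed for this role does not solve the EiBI+Maxwell equations. Our black holes solve all the field equations, are asymptotically flat, are regular on the axis and on the horizon, and are given by convergent power series. They exist for every subextremal spin and charge when the coupling is weak and, in EiBI+Maxwell, for couplings of any size when the spin is small. We also derive an exact sum rule for their magnetic moment. It gives the leading correction to the gyromagnetic ratio in closed form, with no expansion in spin or charge, and fixes its sign on the whole Kerr-Newman family.
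\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave detections \cite{LIGO} and horizon-scale images \cite{EHT} have made the geometry around a spinning black hole accessible to measurement. In General Relativity (GR) the reference geometry is the Kerr-Newman (KN) family. To test another theory in the same regime, one must first know that it has rotating black holes, and then how their observables differ from those of KN.

For the metric-affine theories known as Ricci-based gravities (RBGs), this problem can be mapped to GR with a modified matter sector \cite{AOR,DOO}. In this way KN itself yields a solution of Eddington-inspired Born-Infeld (EiBI) gravity \cite{BF} with a suitably tuned non-linear electrodynamics (NED) \cite{Guerrero}. An ordinary Maxwell field is harder, because EiBI+Maxwell is mapped to Einstein-Born-Infeld theory. Afonso, Mora-P\'erez, Olmo, Orazi and Rubiera-Garcia \cite{Source} obtained an infinite class of rotating EiBI metrics with anisotropic fluid sources from the Newman-Janis algorithm, and proposed one of them as the EiBI+Maxwell counterpart of KN. That algorithm, however, does not preserve the NED field equations \cite{Cirilo,KTS}. The rotating solutions available for Born-Infeld and related theories are of first order in the spin \cite{KTS}, numerical \cite{CW}, restricted to the near-horizon region of an extremal hole \cite{HHK}, or truncated expansions in coupling, spin and charge \cite{MPL}. The situation in ModMax theory is similar \cite{BCH}. Closed-form solutions are known for specially constructed NEDs \cite{GD,GBLM}, and for corrections to Kerr at first order in higher-curvature couplings \cite{LHY}. To our knowledge, the existence of an asymptotically flat, charged, rotating black hole has not been proved in either EiBI+Maxwell or Einstein-Born-Infeld theory.

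The purpose of this paper is to prove it, for these two theories and for an infinite class containing them, and to compute the gyromagnetic ratio of the resulting black holes. We deform a seed solution by means of the implicit function theorem, a strategy that Chodosh and Shlapentokh-Rothman applied to Kerr with scalar matter \cite{CSR}. We also adapt three classical ideas: the harmonic map behind the KN uniqueness theorems \cite{Unique,Weinstein}, the Cauchy-Riemann structure of the constraints \cite{Wiseman}, and the Geroch-Jang monotonicity of the Hawking mass \cite{GJ}. We use Gaussian units with $G=c=1$.

\section{The Einstein frame of RBGs with electromagnetic sources}

Let $R$ be the symmetrized Ricci tensor of an independent connection $\Gamma$, and let $S=(E^2-B^2)/2$ and $P=E\cdot B$ be the invariants of $F=dA$ in the metric $g$. We consider the actions
\be\label{action}
\mathcal S=\frac1{16\pi\epsilon}\int d^4x\sqrt{-g}\,\big[\mathcal F(\epsilon g^{-1}R)+4\mathcal L(\epsilon S,\epsilon P)\big],
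\ee
where $\epsilon$ is a squared length of either sign. We assume only that $\mathcal F$ and $\mathcal L$ are analytic near zero, that $\mathcal F$ is invariant under conjugation, and that
\be
\mathcal F(K)=\tr K+c_1(\tr K)^2+c_2\tr K^2+\dots,\qquad \mathcal L(S,P)=S+O(S^2+P^2).
\ee
EiBI gravity has $\mathcal F=2\sqrt{\det(1+K)}-2$, so that $c_2=-1/2$. Analytic Palatini $f(R)$ gravity is also included, as is GR with Born-Infeld or quartic Euler-Heisenberg fields.

We recall the mapping of \cite{AOR,DOO} in the form needed here. Replace $\epsilon R$ in (\ref{action}) by an auxiliary tensor $K$, and add to the integrand the Lagrange multiplier term $\sqrt{-q}\,q^{\mu\nu}(\epsilon R_{\mu\nu}-K_{\mu\nu})$. The fields $g$ and $K$ then appear without derivatives. At $F=0$ they enter through $(\sqrt{-g}g^{\mu\nu}-\sqrt{-q}q^{\mu\nu})K_{\mu\nu}+O(K^2)$, which has a non-degenerate critical point at $g=q$, $K=0$. This point persists as an analytic function of $\epsilon F\otimes F$, and inserting it gives
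\be\label{einstein}
\tilde{\mathcal S}=\frac1{16\pi}\int d^4x\sqrt{-q}\,\big[q^{\mu\nu}R_{\mu\nu}+4\tilde L(q,F)\big],\qquad \tilde L=S+O(\epsilon F^4).
\ee
From now on fields are measured with $q$. Every solution of GR coupled to $\tilde L$ thus gives a solution of (\ref{action}), in which $\Gamma$ is the Levi-Civita connection of $q$ and $g=q+O(\epsilon F^2)$ is a pointwise function of $q$ and $F$. By Lorentz invariance, $\tilde L$ is even in the eigenvalues of the self-dual and of the anti-self-dual part of $F$, and is therefore analytic in $S$ and $P$. Solving $D=\partial\tilde L/\partial E=\tilde L_SE+\tilde L_PB$ for $E$, we obtain the energy density
\be\label{Hgen}
H=E\cdot D-\tilde L=\epsilon^{-1}\mathfrak h(\epsilon D^2,\epsilon B^2,\epsilon D\cdot B)=\tfrac12(D^2+B^2)+H_{\rm nl},
\ee
where $\mathfrak h$ is analytic and $H_{\rm nl}=O(\epsilon)$. For a Maxwell source, the first correction to $\tilde L$ comes from the quadratic part of $\mathcal F$ evaluated on the traceless Einstein-Maxwell Ricci tensor. This gives
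\be\label{Hnl}
H_{\rm nl}=-c_2\,\epsilon\,|(B+iD)\cdot(B+iD)|^2+O(\epsilon^2).
\ee

For EiBI+Maxwell the elimination is explicit and needs no smallness assumption. The $K$ equation gives
\be\label{gq}
g_{\mu\nu}=q_{\mu\nu}-\epsilon R_{\mu\nu}(q).
\ee
In a $q$-orthonormal frame with $E\parallel B$ we have $g={\rm diag}(-g_1,g_1,g_2,g_2)$, and $2\epsilon\tilde L$ is the critical value of $\epsilon E^2g_2/g_1-\epsilon B^2g_1/g_2-(1-g_1)(1-g_2)$. The critical point is
\be\label{g12}
\frac1{g_1}+\frac1{g_2}=2,\qquad \frac{g_2}{g_1}=\sqrt{\frac{1-4\epsilon B^2}{1+4\epsilon E^2}},
\ee
so $g$ is Lorentzian, and the Einstein frame contains Born-Infeld electrodynamics:
\be\label{BI}
4\epsilon\tilde L=\sqrt{1+8\epsilon S-16\epsilon^2P^2}-1,\qquad
4\epsilon H=1-\sqrt{(1-4\epsilon D^2)(1-4\epsilon B^2)-16\epsilon^2(D\cdot B)^2}.
\ee
The usual Born-Infeld sign is $\epsilon<0$.

These formulas show directly, in agreement with \cite{Cirilo}, why a new construction is needed. By (\ref{gq}) and (\ref{g12}), the two double eigenvalues of the Ricci tensor of $q$ must obey $R_1+R_2=2\epsilon R_1R_2$. A Newman-Janis metric with mass function $m(r)$ has $R_2=2r^2m'/\Sigma^2$ and $R_1=(rm)''/\Sigma-R_2$, where $\Sigma=r^2+a^2\cos^2\theta$. If $a\epsilon\ne0$, the condition is a polynomial identity in $1/\Sigma$ at each $r$, and its quartic term forces $m'=0$. Hence Kerr is the only rotating member of the class in \cite{Source} whose fluid source can be a Maxwell field.

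\section{Rotating black holes}

\subsection{Field equations and main result}

We look for Einstein-frame solutions of the form
\be\label{ansatz}
ds_q^2=-W^2e^{-2u}dt^2+e^{2u}(d\phi-\omega dt)^2+e^{2\mu}(dx^2+d\theta^2),\qquad A=A_tdt+\psi\,d\phi .
\ee
All functions are defined on the half-strip $x\ge0$, $0\le\theta\le\pi$, with the horizon at $x=0$. We write $\gamma=\mu+u$, $y=\cos\theta$ and $s=\sin^2\theta$. The operators $\nabla$ and $\star$ refer to the flat metric of the strip, with $\star dx=d\theta$.

The field equations that are odd under $(t,\phi,A)\to(-t,-\phi,-A)$ hold identically. Apart from one constraint given below, the others follow from the reduced Lagrangian $\nabla W\cdot\nabla\gamma-W|\nabla u|^2+e^{4u}|\nabla\omega|^2/(4W)+2We^{2\mu}\tilde L$, in which $E=e^{u-\mu}(dA_t+\omega d\psi)/W$ and $B=-e^{-\gamma}\star d\psi$. The equations for $A_t$ and $\omega$ are solved by potentials $\chi$ and $v$ such that $D=e^{-\gamma}\star d\chi$ and
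\be\label{recover}
d\omega=-2We^{-4u}\star\Theta,\qquad dA_t+\omega\,d\psi=We^{-2u}H_{1j}\star d\varphi_j,\qquad \Theta=dv-2\psi\,d\chi .
\ee
Here $(\varphi_1,\varphi_2)=(\chi,\psi)$, the energy density is regarded as a function of $Z_{ij}=e^{-2\gamma}\nabla\varphi_i\cdot\nabla\varphi_j$, and the symmetric matrix $H_{ij}$ is defined by $dH=\frac12H_{ij}dZ_{ij}$. For Maxwell's theory $H_{ij}=\delta_{ij}$. After a Legendre transformation the Lagrangian becomes
\be
\nabla W\cdot\nabla\gamma-W\mathcal H,\qquad \mathcal H=|\nabla u|^2+e^{-4u}|\Theta|^2+2e^{2\mu}H .
\ee
With $\mathcal H_\gamma=\partial\mathcal H/\partial\gamma=e^{2\mu}(4H-2H_{ij}Z_{ij})$, its equations are
\begin{subequations}\label{EL}
\begin{align}
&\nabla^2W+W\mathcal H_\gamma=0,\label{ELa}\\
&\nabla\cdot(W\nabla u)+2W\big(e^{-4u}|\Theta|^2+e^{2\mu}H\big)=0,\\
&\nabla^2\gamma+\mathcal H=0,\label{ELc}\\
&\nabla\cdot(We^{-2u}H_{1j}\nabla\varphi_j)=2We^{-4u}\Theta\cdot\nabla\psi,\label{ELd}\\
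&\nabla\cdot(We^{-2u}H_{2j}\nabla\varphi_j)=-2We^{-4u}\Theta\cdot\nabla\chi,\label{ELe}\\
&\nabla\cdot(We^{-4u}\Theta)=0.\label{ELf}
\end{align}
\end{subequations}
Equations (\ref{ELd}) and (\ref{ELf}) are the integrability conditions of (\ref{recover}). The constraint is the trace-free Einstein equation on the strip. With $z=x+i\theta$ and $\partial=\partial_z$ it reads
\be\label{C}
\mathcal C\equiv\partial^2W-2\,\partial\gamma\,\partial W+2W\big[(\partial u)^2+e^{-4u}\Theta_z^2+e^{-2u}H_{ij}\partial\varphi_i\partial\varphi_j\big]=0 .
\ee

We build in the boundary conditions by writing
\be\label{unknowns}
\begin{aligned}
W&=\sigma\sinh x\sin\theta\,e^{w},& e^u&=\sigma\cosh x\sin\theta\,e^{U},& e^\gamma&=\sigma^2\cosh^2x\sin\theta\,e^{V},\\
\chi&=Q(y+sb_1),& \psi&=Qsb_2,& v&=Jy(3-y^2)+s^2b_3 .
\end{aligned}
\ee
Here $\sigma>0$ is a length, $Q$ is the charge and $J$ is the angular momentum. Let $\mathcal X^n$ be the Banach space of functions on the cylinder $x\in\mathbb R$, $\theta\in\mathbb R/2\pi\mathbb Z$ that are even in $x$ and in $\theta$, and whose product with $\cosh^{3/4}x$ has finite H\"older norm $C^{n,1/2}$. We fix any $n\ge4$ and seek $w,U,V,b_1,b_2,b_3$ in $\mathcal X^{n+2}$. Since $Q$ has been factored out of $\chi$ and $\psi$, the coupling enters only through
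\be
\lambda=\epsilon Q^2 .
\ee

We use two kinds of seed. A \emph{KN seed} has $\lambda=0$, $J=aM$ and $\sigma^2=M^2-a^2-Q^2>0$, with $Q=0$ allowed. Setting $r=M+\sigma\cosh x$, $\Sigma=r^2+a^2y^2$ and $h=(2Mr-Q^2)/\Sigma$, it is given by
\be\label{KN}
w=0,\quad e^{2\mu}=\Sigma,\quad e^{2u}=s(r^2+a^2+a^2sh),\quad b_1=\frac{a^2y}\Sigma,\quad b_2=\frac{ar}\Sigma,\quad b_3=\frac{a^3y(M\Sigma+Q^2r)}{\Sigma^2}.
\ee
A \emph{static seed} is a non-extremal spherical black hole of (\ref{BI}) with $Q\neq0$:
\be\label{static}
ds_q^2=-fdt^2+\frac{dr^2}f+r^2d\Omega^2,\qquad rf=\int_{r_+}^r(1-2r^2H)\,dr,\qquad H=\frac{1-\tau}{4\epsilon},\qquad \tau=\sqrt{1-4\epsilon D^2},
\ee
where $D=Q/r^2$. The only conditions are $r_+^4>4\epsilon Q^2$, which is automatic for $\epsilon<0$, and $f'(r_+)>0$. In this case $dx=dr/(r\sqrt f)$, $\sigma=\lim_{x\to\infty}r/\cosh x$ and $J=b_i=0$. For both kinds of seed the six unknowns are smooth, even and $O(e^{-|x|})$. Our main result is the following.

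\medskip
\noindent\textbf{Theorem.} \emph{Take a KN seed in any theory (\ref{action}), or a static seed in EiBI+Maxwell. For all $(M,J,Q,\lambda)$ in a neighbourhood of the seed values, Eqs.~(\ref{EL}) and (\ref{C}) have a solution (\ref{unknowns}) of mass $M$. It is the only one close to the seed in $\sigma$ and in $(\mathcal X^{n+2})^6$, and it depends analytically on $(M,J,Q,\lambda)$. The metrics $q$ and $g$ are asymptotically flat. Together with $F$, they extend across the axis and to a non-degenerate bifurcate Killing horizon, with any prescribed finite differentiability if $n$ is chosen large enough.}
\medskip

By compactness and local uniqueness, every compact set of subextremal values of $(a/M,Q/M)$ then has a $\lambda_0>0$ such that the black hole exists, and equals its Taylor series in $\epsilon$, whenever
\be
|\epsilon|\,Q^2<\lambda_0M^4 .
\ee
In particular, for any fixed $\epsilon$, every subextremal Kerr black hole can be given a small charge. The static seeds cover the complementary regime of strong non-linearity and small spin.

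The proof occupies the next three subsections. We show that a slightly modified system has Fredholm index zero, that its solutions satisfy the original equations, and that it has no zero modes.

\subsection{A regular system of index zero}

By scaling we may set $\sigma=1$. Define
\be
\begin{aligned}
\alpha_1&=\partial_xb_1,&\beta_1&=-1+2yb_1+\sin\theta\,\partial_\theta b_1,\\
\alpha_2&=\partial_xb_2,&\beta_2&=2yb_2+\sin\theta\,\partial_\theta b_2,\\
\alpha_3&=\partial_xb_3-2Q^2b_2\alpha_1,\qquad&\beta_3&=-3J+4yb_3+\sin\theta\,\partial_\theta b_3-2Q^2b_2\beta_1,
\end{aligned}
\ee
and $\langle i,j\rangle=s\alpha_i\alpha_j+\beta_i\beta_j$. Then $Z_{ij}=Q^2e^{-2V}\sech^4x\,\langle i,j\rangle$ and $e^{-4u}|\Theta|^2=se^{-4U}\sech^4x\,\langle3,3\rangle$. In terms of the operators
\begin{align}
\mathcal D_{k}&=\partial_x^2+k\coth x\,\partial_x+\partial_\theta^2+k\cot\theta\,\partial_\theta,\\
\Div_m(\alpha,\beta)&=\big[\partial_x+\coth x-m\tanh x+(w-mU)_x\big]\alpha+\frac1{\sin\theta}\big[\partial_\theta+(w-mU)_\theta\big]\beta,
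\end{align}
Eqs.~(\ref{EL}) are the case $c=0$ of
\begin{subequations}\label{reg}
\begin{align}
&\mathcal D_2w+|\nabla w|^2+\mathcal H_\gamma=0,\label{rega}\\
&\mathcal D_1U+\sech^2x+w_x\tanh x+w_\theta\cot\theta+\nabla w\cdot\nabla U+2e^{-4u}|\Theta|^2+2e^{2\mu}H=0,\label{regb}\\
&\mathcal D_0V+\sech^2x+2U_x\tanh x+2U_\theta\cot\theta+|\nabla U|^2+e^{-4u}|\Theta|^2+2e^{2\mu}H-c\,\eta=0,\label{regc}\\
&\Div_2(H_{1j}\alpha_j,H_{1j}\beta_j)-2e^{-2U}\sech^2x\,\langle3,2\rangle=0,\label{regd}\\
&\Div_2(H_{2j}\alpha_j,H_{2j}\beta_j)+2e^{-2U}\sech^2x\,\langle3,1\rangle=0,\label{rege}\\
&\Div_4(\alpha_3,\beta_3)=0,
\end{align}
\end{subequations}
where $j$ is summed over $1,2$. We have added an unknown constant $c$ because $\mathcal D_0$ is not surjective on decaying functions. It multiplies a fixed, smooth, even bump function $\eta(x)\ge0$, $\eta\not\equiv0$. Since $\partial W/\sinh z\to1/(2i)$ as $x\to\infty$, we can place the bump so that, for all $w$ close to the seed,
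\be\label{bump}
{\rm Im}\,(\partial W/\sinh z)<0\quad\text{on the support of }\eta .
\ee

The singular factors $\coth x$, $\cot\theta$ and $1/\sin\theta$ in (\ref{reg}) multiply only functions that are odd in the corresponding variable and contain at most first derivatives of the unknowns. Such a division costs one derivative. Moreover, by (\ref{Hgen}) or (\ref{BI}), $H/Q^2$ and $H_{ij}$ are analytic in $\lambda$ and $Z_{ij}/Q^2$ near the values taken by the seed. The left-hand sides of (\ref{reg}) therefore define an analytic map from a neighbourhood of the seed in $(\mathcal X^{n+2})^6\times\mathbb R$ to $(\mathcal X^n)^6$, which is also analytic in $(J,Q,\lambda)$. Let $\mathbb L$ be its derivative at the seed with respect to the six functions and $c$.

A term with at most one derivative, and with a smooth coefficient that decays at infinity, is a compact operator from $\mathcal X^{n+2}$ to $\mathcal X^n$. Up to such terms, $\mathbb L$ is lower triangular in the order $w,U,(V,c),b_1,b_2,b_3$. The unknowns $b_1$ and $b_2$ do not mix at second order, because $H_{ij}\equiv\delta_{ij}$ at a KN seed, while at a static seed $\psi=0$ and $H$ is even in $\psi$.

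The third diagonal entry is $(V,c)\mapsto\mathcal D_0V-c\eta$. Fourier expansion in $\theta$ shows that $\mathcal D_0$ is injective and, since $0<3/4<1$, that its range consists of the functions with zero integral. This entry is thus an isomorphism. Up to compact terms and positive factors $\tau^{\pm1}$, the other diagonal entries are
\be
L=\partial_x^2+(k\coth x-m\tanh x)\partial_x-m+\varrho(x)\big(\partial_\theta^2+l\cot\theta\,\partial_\theta\big).
\ee
The values of $(k,l,m)$ are $(2,2,0)$ for $w$, $(1,1,0)$ for $U$, $(1,3,2)$ for $b_1$ and $b_2$, and $(1,5,4)$ for $b_3$. One has $\varrho=\tau^{-2}$ for $b_1$ and $b_2$ at a static seed, and $\varrho=1$ otherwise.

Reading $x$ and $\theta$ as polar radii identifies $\mathcal X^n$ with a weighted H\"older space of rotationally invariant functions on $\mathbb H^{k+1}\times S^{l+1}$. On that manifold $L$ is uniformly elliptic with smooth bounded coefficients, and direct differentiation gives
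\be
L\cosh^{-3/4}x\le-\tfrac3{16}\cosh^{-3/4}x .
\ee
With this barrier, the maximum principle bounds the solutions of the Dirichlet problems on $\{x<x_0\}$ in the weighted norm, uniformly in $x_0$. Interior Schauder estimates \cite{GT} give a solution in $\mathcal X^{n+2}$ as $x_0\to\infty$, and the maximum principle makes it unique. All diagonal entries are isomorphisms, so $\mathbb L$ is Fredholm of index zero.

\subsection{The constraint, the axis and the horizon}

Consider a solution of (\ref{reg}) close to the seed. Let $T_{ab}=u_au_b+e^{-4u}\Theta_a\Theta_b+e^{-2u}H_{ij}\partial_a\varphi_i\partial_b\varphi_j$, whose trace is $\mathcal H-\mathcal H_\gamma/2$. The equations for $u,\chi,\psi,v$ imply $2\partial_b(WT_{ab})=W(\partial_a\mathcal H-\mathcal H_\gamma\partial_a\gamma)$, that is,
\be
4\bar\partial(WT_{zz})=-\mathcal H\,\partial W+\tfrac12\partial(W\mathcal H_\gamma)-W\mathcal H_\gamma\,\partial\gamma .
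\ee
Together with (\ref{ELa}), this gives the Bianchi identity
\be\label{bianchi}
\bar\partial\mathcal C=-\tfrac12(\nabla^2\gamma+\mathcal H)\,\partial W=-\tfrac12c\,\eta\,\partial W .
\ee
When (\ref{unknowns}) is inserted in (\ref{C}), the terms singular on the axis cancel, as do those of order $e^x$. Hence $\mathcal C$ is $C^1$ on the cylinder and is $O(e^{|x|/4})$. Its real part is odd in $x$ and in $\theta$, so it vanishes on the boundary of the half-strip. Its imaginary part satisfies
\be\label{ImC}
-2\,{\rm Im}\,\mathcal C=W_\theta\,\partial_x(2U-V)\quad(\theta=0,\pi),\qquad -2\,{\rm Im}\,\mathcal C=e^\gamma\partial_\theta(e^{-\gamma}W_x)\quad(x=0).
\ee
In particular $\mathcal C$ vanishes at the corners $z=0,i\pi$, where $W_\theta=0$.

It follows that the one-form $i\mathcal C\,dz/\sinh z$ is bounded, is real along the three sides of the half-strip, and tends to zero at infinity. Stokes' theorem and (\ref{bianchi}) give
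\be
0={\rm Im}\oint\frac{i\mathcal C\,dz}{\sinh z}=c\int\eta\;{\rm Im}\frac{\partial W}{\sinh z}\,dx\,d\theta ,
\ee
and so $c=0$ by (\ref{bump}). Then $\mathcal C$ is holomorphic on the cylinder. Its growth leaves only the constant term of its Laurent series in $e^z$, and that term is zero because $\mathcal C$ vanishes at the corners. All the field equations are therefore satisfied. The same argument, applied to the linearization of (\ref{bianchi}), shows that every element of $\ker\mathbb L$ has $\delta c=0$ and $\delta\mathcal C=0$.

By (\ref{ImC}) and the decay at infinity, $V=2U$ on both halves of the axis, which excludes conical singularities. Also, the surface gravity $\kappa=e^{-\gamma}W_x|_{x=0}$ is a positive constant. Integrate (\ref{recover}) with $\omega,A_t\to0$ at infinity. The resulting functions are even, and $\Omega=\omega$ and $\Phi=-(A_t+\omega\psi)$ are constant on $x=0$. In the coordinates $\phi-\Omega t$, $x\cosh\kappa t$ and $x\sinh\kappa t$, the metric $q$ and the potential $A+\Phi\,dt$ are built from the smooth tensors $dx^2-\kappa^2x^2dt^2$ and $x^2dt$ with coefficients even in $x$. An even $C^{2N}$ function of $x$ is a $C^N$ function of $x^2$ \cite{Whitney}, and the same applies to $\theta$ at the axis. This gives the stated extension of $q$ and $F$, and hence of $g$.

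It remains to identify the mass. Products of two unknowns are $O(e^{-3x/2})$, and $\cosh^{-3/2}x$ is still a barrier for $\mathcal D_2$. Thus $w=O(e^{-3x/2})$. Equations (\ref{regb}), (\ref{rege}) and (\ref{regc}) then show, in turn, that
\[
(\partial_x^2+\partial_x+\Delta_{S^2})U,\qquad(\partial_x^2-\partial_x-2+\Delta_{S^4})b_2,\qquad\nabla^2(V-2U)
\]
are $O(e^{-3x/2})$. The only decaying homogeneous solutions that fall off more slowly than this are $e^{-x}$, $e^{-x}$ and $e^{-x}\cos\theta$, respectively. The last is excluded because $V=2U$ on the axis. With $\bar r=\sigma\cosh x$ we obtain
\be\label{asympt}
U=\frac M{\bar r}+O(\bar r^{-3/2}),\qquad V=\frac{2M}{\bar r}+O(\bar r^{-3/2}),\qquad \psi=s\Big[\frac{\mathfrak m}{\bar r}+O(\bar r^{-3/2})\Big],
\ee
while (\ref{recover}) gives $\omega\simeq2J/\bar r^3$ and $A_t\simeq-Q/\bar r$. The mass $M$ and the magnetic moment $\mathfrak m$ are extracted by bounded linear operations on the unknowns and the sources, so they are analytic along analytic families of solutions. They are the same in both frames, since $g-q=O(\bar r^{-4})$.

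\subsection{Absence of zero modes}

\emph{KN seeds.} Here $\mathcal H_\gamma\equiv0$, so a zero mode has $\mathcal D_2\delta w=0$, and therefore $\delta w=0$. With $w=0$, the equations for $(u,\chi,\psi,v)$ describe a harmonic map from $\mathbb H^2\times S^2$, minus the axis, into the complex hyperbolic plane
\be\label{target}
du^2+e^{-4u}(dv-2\psi\,d\chi)^2+e^{-2u}(d\chi^2+d\psi^2),
\ee
whose sectional curvature is negative \cite{Unique,Weinstein}. The zero mode is a Jacobi field along this map. By the Bochner formula its squared norm,
\be
\delta U^2+e^{-4u}(\delta v-2\psi\,\delta\chi)^2+e^{-2u}(\delta\chi^2+\delta\psi^2),
\ee
is subharmonic. By (\ref{unknowns}) this function is $C^2$ across the axis and tends to zero at infinity, so it vanishes. For $Q\neq0$ we conclude that $\delta U=\delta b_i=0$. For $Q=0$ we first get $\delta U=\delta b_3=0$. The linearizations of (\ref{regd}) and (\ref{rege}) then say that $(0,s\,\delta b_1,s\,\delta b_2,0)$ is a Jacobi field along the Kerr map, so it vanishes too. Finally, $\mathcal D_0\delta V=\delta c\,\eta$ gives $\delta V=\delta c=0$.

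\emph{Static seeds.} The pair $(\delta\psi,\delta v)$ decouples from the other perturbations. Multiply the linearizations of (\ref{ELe}) and (\ref{ELf}) by $\delta\psi$ and $\delta v$, add them and integrate. The boundary terms vanish by (\ref{unknowns}), leaving
\be
\int W\Big[e^{-4u}|\delta\Theta|^2+e^{-2u}\big(\tau\,\delta\psi_x^2+\tau^{-1}\delta\psi_\theta^2\big)\Big]dx\,d\theta=0 .
\ee
Hence $\delta\psi=\delta v=0$. Since $\delta c=\delta\mathcal C=0$, what remains is a static solution of the full linearized field equations, regular on the axis.

Project it on $Y=P_\ell(\cos\theta)$ with $\ell\ge1$, and set $j=\ell(\ell+1)$ and $\Lambda=j(j-2)/2$. Let $\Omega_{AB}$ be the metric of the unit sphere and $Y_{AB}$ the trace-free Hessian of $Y$. The projection is
\be
\delta q_{tt}=-2fp_0Y,\qquad\delta q_{rr}=\frac{2p_1}fY,\qquad\delta q_{AB}=2r^2(p_2Y\Omega_{AB}+GY_{AB}),\qquad\delta\chi=Q\zeta\sin\theta\,Y_\theta ,
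\ee
where $G$ is absent for $\ell=1$. The vector field $-r^2f\xi'Y\partial_r+\xi Y_\theta\partial_\theta$ preserves this form. It shifts $\zeta$ by $-\xi$ and $p_2$ by $-rf\xi'-j\xi/2$. We set $p_2=0$ by choosing
\be
\xi=e^{-I}\int_{r_+}^r\frac{e^Ip_2}{rf}\,dr,\qquad I'=\frac j{2rf}.
\ee
Near the horizon $e^I$ behaves as a positive power of $r-r_+$, so $\xi$ is as regular in $r$ as $p_2$, which is $C^3$. At infinity $e^I\sim r^{j/2}$ with $j/2>3/4$, so the decay $O(r^{-3/4})$ is preserved.

Write $p=p_0+p_1$, $E=dH/dD=D/\tau$ and $H''=d^2H/dD^2=\tau^{-3}$. In this gauge the $tt$ Einstein equation, its combination with the $rr$ equation, the trace-free angular equation, and Eq.~(\ref{ELd}) are
\be\label{modes}
\begin{aligned}
\Lambda G+jp_1+2(rfp_1)'&=2jQE\zeta,&\qquad 2rfp'&=j(p-2p_1),\\
\Lambda\big[(r^2fG')'+p\big]&=0,&(r^2fE\zeta')'&=Ep+jDH''\zeta .
\end{aligned}
\ee
They imply the following identity, which is a linearized analogue of the monotonicity formula of \cite{GJ}:
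\be
\Big[f\big(\Lambda r^2GG'+2jQEr^2\zeta\zeta'-2rp_1p\big)\Big]'=\Lambda r^2fG'^2+2jQEr^2f\zeta'^2+2j^2QDH''\zeta^2+2jp_1^2 .
\ee
The bracket vanishes at $r_+$ and is $O(r^{-1/2})$ at infinity, and every term on the right is non-negative. Thus $\zeta=p_1=0$, and (\ref{modes}) gives $p=\Lambda G=0$. Each mode with $\ell\ge1$ is therefore pure gauge, with $\xi$ equal to the original $\zeta$.

To show that these gauge modes vanish, define $\Xi$ by $\delta\chi=Q\sin\theta\,\Xi_\theta$. By the previous step, the gauge transformation generated by $-\Xi_x\partial_x+\Xi_\theta\partial_\theta$ makes the perturbation spherically symmetric. It changes $\delta q_{xx}-\delta q_{\theta\theta}$ from zero to $-2r^2\nabla^2\Xi$, so $\nabla^2\Xi$ does not depend on $\theta$. Then $\Xi_\theta=\sin\theta\,\delta b_1$ is harmonic on the cylinder and decays, so it is zero. The zero mode was therefore spherically symmetric from the start.

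By Birkhoff's theorem, such a mode is a change of $r_+$ in (\ref{static}) at fixed $Q$, combined with a rescaling of $t$. The decay of $\delta U$ and $\delta w$ forbids the rescaling and requires $\delta\sigma=0$. Now
\be
\ln\frac\sigma{2r_+}=\int_1^\infty\Big[1-f(r_+\rho)^{-1/2}\Big]\frac{d\rho}\rho,\qquad f(r_+\rho)=\frac1\rho\int_1^\rho(1-2r^2H)\big|_{r=r_+\rho'}\,d\rho' .
\ee
Convexity of $H$ gives $(r^2H)'=2r(H-ED)\le0$, so $f(r_+\rho)$ is non-decreasing in $r_+$. Hence $d\sigma/dr_+>0$, and the zero mode vanishes.

For both kinds of seed, $\mathbb L$ is injective and of index zero, and is therefore an isomorphism. The analytic implicit function theorem \cite{Deimling} states that an analytic map between Banach spaces with an invertible partial derivative at a zero has a locally unique, analytic branch of zeros. This gives a solution of (\ref{reg}) that is analytic in $(\sigma,J,Q,\lambda)$, and the previous subsection shows that it is a regular black hole. Each Taylor coefficient is obtained by applying $\mathbb L^{-1}$ to a source built from the lower ones. Finally, $\sigma$ can be traded for $M$ because $\partial M/\partial\sigma>0$ at the seeds. This follows from $\sigma^2=M^2-J^2/M^2-Q^2$ for KN seeds, and from $dM/dr_+=r_+f'(r_+)/2$ for static ones. The theorem is proved.

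\subsection{Magnetic moment and gyromagnetic ratio}

The magnetic moment can be computed without inverting $\mathbb L$. For a variation of $(u,\chi,\psi,v)$ at fixed $W$ and $\gamma$, Eqs.~(\ref{EL}) give
\be\label{current}
\nabla\cdot\mathcal K=W\delta\mathcal H,\qquad\mathcal K=2W\big[\delta u\,\nabla u+e^{-4u}(\delta v-2\psi\,\delta\chi)\Theta+e^{-2u}H_{ij}\,\delta\varphi_i\nabla\varphi_j\big].
\ee
Suppose that $\delta\psi=0$, $\delta\chi=\pm\delta Q$ and $\delta v=\pm2\delta J$ on the two halves of the axis. By (\ref{recover}), the last two terms of $\mathcal K$ then have outward flux $4(\Phi\,\delta Q+\Omega\,\delta J)$ through the axis.

First take a variation along the family of solutions. Using also (\ref{ELa}) and (\ref{ELc}), we find $\nabla\cdot(W\nabla\delta\gamma-\delta\gamma\nabla W+\mathcal K)=-2We^{2\mu}\partial_\epsilon H\,\delta\epsilon$. The remaining axis terms cancel because $\delta\gamma=2\delta u$ there. The horizon flux is $\kappa\,\delta\mathcal A/2\pi$, where $\mathcal A=2\pi\int e^\gamma d\theta$ is the area in the metric $q$. By (\ref{asympt}), the flux at infinity is $-4\delta M$. We recover the first law \cite{Rasheed}, including the variation of the coupling:
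\be
\delta M=\frac\kappa{8\pi}\delta\mathcal A+\Omega\,\delta J+\Phi\,\delta Q+\frac{\delta\epsilon}2\int We^{2\mu}\partial_\epsilon H\,dx\,d\theta .
\ee

Next take the infinitesimal Harrison transformation \cite{Harrison}, which adds an external magnetic field, combined with a constant shift of $\psi$:
\be
\delta u=-2\psi,\qquad\delta\chi=2v-6\psi\chi,\qquad\delta\psi=e^{2u}-\psi^2+3(\chi^2-Q^2),\qquad\delta v=2\chi^3-6\chi(\psi^2+Q^2).
\ee
With $\Psi=\psi+i\chi$ it acts as
\be\label{harr}
\delta\Theta=-2e^{2u}d\chi-4\psi\Theta,\qquad\delta\,d\Psi=d(e^{2u})+2i\Theta-(2\psi+6i\chi)\,d\Psi .
\ee
It preserves (\ref{target}), so only $H_{\rm nl}$ contributes to $\delta\mathcal H$. On the axis it has $\delta u=\delta\psi=0$, $\delta Q=4J$ and $\delta J=-2Q^3$. The flux of $\mathcal K$ is zero at the horizon and $-6\mathfrak m\int\sin^3\theta\,d\theta=-8\mathfrak m$ at infinity. Integrating (\ref{current}) we obtain
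\be\label{sumrule}
\mathfrak m=2J\Phi-Q^3\Omega-\frac14\int W\,\delta\big(e^{2\mu}H_{\rm nl}\big)\,dx\,d\theta .
\ee
This sum rule is exact for every black hole of the theorem. For KN it gives $\mathfrak m=aQ$, which is Carter's value $2$ \cite{Carter} for the gyromagnetic ratio $\mathfrak g=2M\mathfrak m/(QJ)$.

We now evaluate (\ref{sumrule}) to first order in $\epsilon$ for EiBI+Maxwell, where (\ref{Hnl}) gives $H_{\rm nl}=\frac\epsilon2e^{-4\gamma}|\nabla\Psi\cdot\nabla\Psi|^2$. On the seed (\ref{KN}) we have $\Psi=Q(a+iry)/(r-iay)$, $e^{2\mu}H_{\rm nl}=\epsilon Q^4/(2\Sigma^3)$ and $W\,dx\,d\theta=dr\,dy$. The first law then gives
\be\label{mass}
M=M_{\rm KN}(\mathcal A,J,Q)+\tfrac14\epsilon Q^4\mathcal I+O(\epsilon^2),\qquad\mathcal I=\iint\Sigma^{-3},\qquad\iint\equiv\int_{r_+}^\infty dr\int_{-1}^1dy ,
\ee
as expected from the on-shell action method \cite{RS}. By (\ref{harr}), $\delta(e^{2\mu}H_{\rm nl})=4e^{2\mu}H_{\rm nl}({\rm Re}\,\mathcal R-\psi)$, where
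\be
\mathcal R=\frac{(\nabla e^{2u}+2i\Theta)\cdot\nabla\Psi}{\nabla\Psi\cdot\nabla\Psi}=\frac{(r-iay)^2}{Q\Sigma}\Big[as(2r-\Sigma\,\partial_rh)+2iy(r^2+a^2+a^2sh)\Big].
\ee
Taking the real part, the last term of (\ref{sumrule}) becomes $-\frac12\epsilon aQ^3\mathcal J$, with
\be
\mathcal J=\iint\frac1{\Sigma^3}\Big[2r(1+y^2)+2Ms-\frac{3Q^2rs}\Sigma\Big].
\ee
The first two terms of (\ref{sumrule}) equal $(2J\partial_Q-Q^3\partial_J)M$ at fixed $\mathcal A$. On the KN family this operator annihilates $r_+^2+a^2$, sends $M$ to $aQ$, and sends $r_+$ to $aQ(2M-r_+)/M$. In units with $r_+=1$, so that $2M=1+a^2+Q^2$, we find
\be\label{gint}
\mathfrak g-2=\epsilon Q^2\Big[4M\mathcal I+\frac{Q^2}{2M}\big(\mathcal I+(2M-1)\dot{\mathcal I}\big)-\mathcal J\Big]+O(\epsilon^2),\qquad\dot{\mathcal I}=\Big(\partial_{r_+}-\frac{r_+}a\partial_a\Big)\mathcal I .
\ee
The integrals follow by expanding in $a^2<1$, integrating term by term and taking partial fractions. With $T_k=\int_0^1y^kdy/(1+a^2y^2)$ and $\varpi=1+a^2$, they are
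\be
\begin{gathered}
\mathcal I=\frac1{4\varpi}+\frac3{16}(T_0-T_4),\qquad\dot{\mathcal I}=-\frac3{4\varpi}-\frac3{16}(4T_0+T_2-5T_6),\\
\mathcal J=\frac1\varpi+\frac{T_0-T_2}2+\frac M8(3T_0+2T_2+3T_4)-Q^2\Big(\frac1{4\varpi}+\frac{3T_0+T_2}8\Big).
\end{gathered}
\ee
Insert these in (\ref{gint}), use $T_k+a^2T_{k+2}=1/(k+1)$, and restore $r_+=M+\sqrt{M^2-a^2-Q^2}$. With $\hat a=a/r_+$ and $\hat Q=Q/r_+$, the result is
\be\label{gfactor}
\mathfrak g=2-\frac{\epsilon Q^2}{Mr_+^3}\left[\frac12-\Big(\frac{(1+\hat a^2)^2}4+\hat Q^2\Big)C_1+\hat Q^4C_2\right]+O(\epsilon^2),
\ee
where
\begin{align}
C_1&=\frac38\int_0^1\frac{(1-y^2)(1+3y^2)}{1+\hat a^2y^2}dy=\frac3{8\hat a^4}\Big[\hat a^2+3+(1+\hat a^2)(\hat a^2-3)\frac{\arctan\hat a}{\hat a}\Big],\\
C_2&=\frac3{32}\int_0^1\frac{(1-y^2)(1+2y^2+5y^4)}{1+\hat a^2y^2}dy\nonumber\\
&=\frac1{32\hat a^6}\Big[(3\hat a^2+5)(\hat a^2-3)+3(1+\hat a^2)(\hat a^4-2\hat a^2+5)\frac{\arctan\hat a}{\hat a}\Big].
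\end{align}
By (\ref{Hnl}), the same formula holds for every RBG coupled to a Maxwell field after replacing $\epsilon$ by $-2c_2\epsilon$.

The bracket in (\ref{gfactor}) is always positive. Indeed $0<C_1\le2/5$ and $C_2>0$, while subextremality means $\hat a^2+\hat Q^2<1$ and so
\be
\tfrac14(1+\hat a^2)^2+\hat Q^2<1+\tfrac14(1-\hat a^2)^2\le\tfrac54 .
\ee
At weak coupling, $\mathfrak g-2$ therefore has the sign of $-\epsilon$ for every charged subextremal black hole. In that regime this proves the enhancement $\mathfrak g>2$ that Cheng and Wang observed numerically in Einstein-Born-Infeld theory \cite{CW}. As a check, the expansion of (\ref{gfactor}) for small spin and charge is
\be
\mathfrak g=2-\frac{\epsilon Q^2}{20M^4}\Big(1+\frac{9a^2}{14M^2}+\frac{Q^2}{2M^2}+\dots\Big).
\ee
These three coefficients agree with the dipole moment that Ma, Pang and L\"u \cite{MPL} obtained by solving the perturbed equations order by order, when their $R_{\mu\nu}R^{\mu\nu}$ coupling is set to $-\epsilon/2$.

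\section{Conclusion}

We have shown that every subextremal KN black hole has a locally unique continuation to each analytic RBG coupled to an analytic electrodynamics with a Maxwell limit. In EiBI+Maxwell, and equivalently in Einstein-Born-Infeld theory, every non-extremal static black hole (\ref{static}) can also be set in rotation, however strong the non-linearity at its horizon. These solutions satisfy the electromagnetic equations as well as the gravitational ones, so they provide the KN counterpart sought in \cite{Source}. Their analytic dependence on the parameters shows that, in the gauge (\ref{unknowns}), the expansions in the coupling and in the spin converge. The sum rule (\ref{sumrule}) and the formula (\ref{gfactor}) give an observable that distinguishes them from KN at all spins.

The result has definite limits. The metric is obtained as a convergent series rather than in closed form, and we have not estimated the radius of convergence, which may shrink towards extremality. The theorem concerns the exterior and the horizon, so it leaves open whether the ring singularity is removed. It also does not reach black holes that are both rapidly rotating and strongly non-linear, for which the evidence is numerical \cite{CW}. Extending the branch to that region by the present method would require a priori bounds and the exclusion of zero modes along it.

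\end{document}
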